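\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Hyp{{\mathbb H}^2}
\newcommand\E{{\mathbf E}}
\newcommand\Prob{{\mathbf P}}
\newcommand\mass{{\mathcal E}}
\newcommand\curves{{\mathcal C}}
\newcommand\tree{{\mathcal T}}
\newcommand\eps\varepsilon
\newcommand\p\partial
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Extremal regions for R\'enyi entropy\\and the Brownian loop measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

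\begin{document}
\maketitle

\begin{abstract}
For the free massless scalar field in $2+1$ dimensions, the replica formula expresses the $n$th R\'enyi entropy of a planar region through the mass of the Brownian loops in $\R^3$ that link its boundary. This mass is infinite. We show that subtracting a perimeter term leaves a finite M\"obius invariant $-F^{(n)}$. We then prove that, for every integer $n\ge2$, disks are the only global minimizers of $F^{(n)}$. The corresponding statement for the von Neumann entropy was derived from strong subadditivity, which R\'enyi entropies lack in general. We use instead a correlation inequality for reflected loops. It applies to an Aharonov--Bohm flux of any strength.
\end{abstract}

\section{Introduction}

Let $\rho_A$ be the restriction to a planar region $A$ of the vacuum of a conformal field theory in $2+1$ dimensions. The entanglement between $A$ and its complement is measured by the \emph{R\'enyi entropies} $(1-n)^{-1}\log\tr\rho_A^n$, whose limit as $n\to1$ is the von Neumann entropy. With a short-distance cutoff $\eps$ they are expected to behave like
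\begin{equation}\label{expansion}
 a^{(n)}\,\frac{|\p A|}{\eps}-F^{(n)}(A)+o(1).
\end{equation}
The coefficient $a^{(n)}$ depends on how the cutoff is made. The \emph{universal term} $F^{(n)}(A)$ should not, and it should be M\"obius invariant. It depends nonlocally on $\p A$, and one would like to know which region makes it smallest.

For $n=1$, Allais and Mezei~\cite{AM} conjectured that the answer is the disk, and Mezei~\cite{Mezei} found the second variation there. Bueno, Casini, Lasso Andino and Moreno~\cite{BCLM} then gave a physical derivation for all theories, with the stronger bound $F^{(1)}(A)\ge mF^{(1)}(\text{disk})$ when $\p A$ has $m$ components. They compare $A$ with its inscribed disks by means of strong subadditivity.

For $n\ge2$ that tool is missing, because R\'enyi entropies are in general not strongly subadditive. (Order two for Gaussian states is an exception~\cite{AGS}.) The results we know of are perturbative: the disk is stationary~\cite{AM,LP}, and the second variation is governed by the two-point function of the displacement operator~\cite{BMMS}. See also \cite[Appendix~B]{BCW}, where a global question of the same kind is raised for cones. As far as we know, the global problem for $n\ge2$ has been open even for free fields. In this paper we solve it for the free massless real scalar field.

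We use the replica formula with a heat kernel cutoff~\cite{CW,CH} as the definition of the entropy. Place $A$ in the plane $\C=\{x_3=0\}$ of $\R^3$, and consider the $n$-fold cyclic cover of $\R^3$ branched along $\Gamma=\p A$. The formula subtracts the heat trace of the cover from $n$ times that of $\R^3$ and integrates against $dt/(2(n-1)t)$ over $t>\eps^2$. A loop has $n$ closed lifts if its linking number $\lk$ with $\Gamma$ is divisible by $n$, and none otherwise. The entropy is therefore
\begin{equation}\label{renyi}
 S^{(n)}_\eps(A)=\frac{n}{2(n-1)}\,
 \mu\{T>\eps^2,\ \lk\not\equiv0 \bmod n\},
\end{equation}
where $\mu$ is the Brownian loop measure in $\R^3$ and $T$ is the duration of a loop. It is convenient to separate the Fourier modes. For $0<\theta<2\pi$ let
\begin{equation}\label{massdef}
 \mass_{\theta,\eps}(\Gamma)=\int_{T>\eps^2}\bigl[1-\cos(\theta\lk)\bigr]\,d\mu ,
\end{equation}
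so that
\begin{equation}\label{modes}
 S^{(n)}_\eps(A)=\frac1{2(n-1)}\sum_{k=1}^{n-1}\mass_{2\pi k/n,\eps}(\p A).
\end{equation}
The quantity \eqref{massdef} is also the free energy of an Aharonov--Bohm flux line, or monodromy defect~\cite{BCPRS}, of strength $\theta$ along $\Gamma$. It diverges as $\eps\downarrow0$, and our first result normalizes it.

\begin{theorem}\label{normthm}
For each $\theta\in(0,2\pi)$ there is $a_\theta\in(0,\infty)$ such that, whenever $\Gamma\subset\C$ is a finite union of disjoint $C^{1,1}$ Jordan curves, the limit
\[
 F_\theta(\Gamma)=\lim_{\eps\downarrow0}
 \Bigl[a_\theta\frac{|\Gamma|}{\eps}-\mass_{\theta,\eps}(\Gamma)\Bigr]
\]
exists and is finite. If $f$ is a M\"obius transformation and $f(\Gamma)$ is bounded, then $F_\theta(f(\Gamma))=F_\theta(\Gamma)$.
\end{theorem}

The main result identifies the minimum of $F_\theta$. Let $C_1$ denote the unit circle.

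\begin{theorem}\label{mainthm}
Let $\theta\in(0,2\pi)$ and let $\Gamma\subset\C$ be a union of $m\ge1$ disjoint $C^{1,1}$ Jordan curves. Then
\[
 F_\theta(\Gamma)\ge m\,F_\theta(C_1)>0 ,
\]
and the first inequality is an equality only if $\Gamma$ is a single circle.
\end{theorem}

Summing over the modes in \eqref{modes} answers the question about entropies.

\begin{corollary}
Let $n\ge2$ be an integer and $A$ a bounded planar region with $C^{1,1}$ boundary. Then $S^{(n)}_\eps(A)$ has an expansion of the form \eqref{expansion} with $F^{(n)}$ M\"obius invariant. If $\p A$ has $m$ components, then
\[
 F^{(n)}(A)\ge mF^{(n)}(\text{\rm disk})>0 .
\]
If $A$ is not a disk, the first inequality is strict, and for all small $\eps$ the entropy of $A$ is smaller than that of the disk with the same perimeter.
\end{corollary}

The values $F^{(n)}(\text{disk})$ are computed by physical methods in~\cite{KPSS}; we do not need them. Our argument says nothing about interacting theories, noninteger $n$, or nonplanar curves.

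The proof rests on a monotonicity property. Suppose that a disk inside $A$ touches $\Gamma$ at two points, and reflect one of the intervening arcs of $\Gamma$ into the disk. This is a M\"obius version of the Erd\H os--Nagy flip used to convexify polygons~\cite{Nagy}. We show that it increases the mass of linking loops. Once a loop is folded across the mirror, its weight is a polynomial with nonnegative coefficients in the signs of its excursions, and the comparison follows as in Griffiths' first inequality~\cite{Gr}. We then approximate $A$ by a finite union of disks and remove the disks one flip at a time. Collapsing a union of disks in this order is familiar from Bishop's work on conformal mapping~\cite{Bishop}. The approximating curves have corners, so we have to keep the cutoff in place and carry it along with the flips.

The paper is arranged as follows. Sect.~\ref{sec:prelim} collects facts about the loop measure and linking numbers. In Sect.~\ref{sec:flip} we prove Theorem~\ref{mainthm}, using Theorem~\ref{normthm} for Jordan curves and three propositions about the normalization. These are proved in Sect.~\ref{sec:norm}, which does not depend on the flips.

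\section{Preliminary results}\label{sec:prelim}

We fix $\theta$, drop it from the notation, and put
\[
 q=|\cos(\theta/2)|\in[0,1),\qquad 0^0=1 .
\]
We write $\mu[X]$ for $\int X\,d\mu$, and $B(x,r)$ for a ball in $\R^3$. M\"obius transformations of $\C$ may reverse orientation. They are extended to $\R^3\cup\{\infty\}$ as compositions of reflections in spheres and planes orthogonal to $\C$, and $|f'|$ denotes the linear dilation of~$f$. The constants $c,C$ may depend on $\theta$ and on the curve, or class of curves, under discussion, but never on $\eps$, $\delta$ or $t$.

\subsection{Brownian loop measure}

Let $\xi$ be a Brownian bridge of duration one in $\R^3$, translated so that its barycenter $\int_0^1\xi$ is the origin. Let $\mu_t$ be the image of $(2\pi t)^{-3/2}\,db\,\Prob(d\xi)$ under $(b,\xi)\mapsto b+\sqrt t\,\xi(\cdot/t)$. The \emph{Brownian loop measure} is
\[
 \mu=\int_0^\infty\mu_t\,\frac{dt}t ,
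\]
regarded as a measure on unrooted loops $\omega$. We will use three standard properties. Curves of finite length are polar, so almost every loop avoids a given one. Every uniform neighborhood of a loop has positive mass. Finally, conditionally on $|\omega_j|$ and the other two coordinates, the signs of the excursions of $\omega_j$ away from $0$ are independent and symmetric.

\begin{lemma}\label{size}
If $V$ is a ball of radius $\rho$, then
\begin{align*}
 \mu\{T>t,\ \omega\text{ hits }V\}&\le C\rho/\sqrt t\qquad(t\ge\rho^2),\\
 \mu_t\{\diam\omega>d,\ \omega\text{ hits }V\}&\le Ct^{-3/2}(\rho+\sqrt t)^3e^{-cd^2/t}.
\end{align*}
In particular, the loops of diameter at least $d>0$ that hit $V$ have finite mass.
\end{lemma}

\begin{proof}
Cutting a bridge of duration $t\ge\rho^2$ into pieces of duration about $\rho^2$ shows that its $\rho$-neighborhood has expected volume $O(\rho t)$. This gives the first bound. The second follows from the Gaussian tail of $\diam\xi$.
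\maybeqedplaceholder
\end{proof}

Thus the loops that hit a fixed ball and have duration $O(\eps^2)$, but diameter larger than a constant times $\eps\log(1/\eps)$, have mass $O(\eps^k)$ for every $k$. We call such a family \emph{negligible}.

A \emph{weight} is a continuous function $w:\R^3\to[0,\infty)$ that is even in $x_3$. The duration of a loop in the metric $|dx|/w$ is
\[
 T_w(\omega)=\int_0^{T}w(\omega(s))^{-2}\,ds .
\]
For a M\"obius transformation $f$, we give $f\circ\omega$ its Brownian parametrization, so that $T(f\circ\omega)=T_{1/|f'|}(\omega)$.

\begin{lemma}\label{invariance}
The measure $\mu$ is invariant under M\"obius transformations.
\end{lemma}

\begin{proof}
We repeat the planar argument of~\cite{LW}. Let $\mu_{x,y}$ be the measure on Brownian paths from $x$ to $y$ of all durations, whose total mass is the Green's function. An inversion takes Brownian motion to a time change of its Doob transform by the reciprocal distance to the center~\cite{Yor}. Hence $f\circ\mu_{x,y}=|f'(x)f'(y)|^{1/2}\mu_{f(x),f(y)}$. For a nonnegative function $X$ of unrooted loops,
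\[
 \mu[(TX)(f\circ\omega)]=\int|f'(x)|^2\mu_{x,x}[X(f\circ\omega)]\,dx
 =\int\mu_{y,y}[X]\,dy=\mu[TX].\qedhere
\]
\end{proof}

\subsection{Linking numbers}

A \emph{contour} $\Gamma\subset\C$ is a finite union of disjoint, piecewise $C^{1,1}$ Jordan curves. Color the components of $\C\setminus\Gamma$ with $\chi=\pm1$ so that the color changes across $\Gamma$, and orient $\Gamma$ as the boundary of one color. A loop that avoids $\Gamma$ sees a cyclic sequence of colors at its visits to $\C$. Let $N_\Gamma(\omega)$ be the number of changes in this sequence, which is finite and even, and put
\[
 h_\Gamma=1-q^{N_\Gamma}.
\]
This function is unaffected by interchanging the colors, and $h_{f(\Gamma)}(f\circ\omega)=h_\Gamma(\omega)$. If $h_\Gamma(\omega)\ne0$, then $\omega$ visits both colors. In that case it hits the bounded color, and its convex hull meets $\Gamma$.

\begin{lemma}\label{colors}
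If $X\ge0$ depends only on $(\omega_1,\omega_2,|\omega_3|)$, then
\[
 \mu[X(1-\cos(\theta\lk))]=\mu[Xh_\Gamma].
\]
The same holds for each $\mu_t$.
\end{lemma}

\begin{proof}
Exactly $N_\Gamma$ excursions of $\omega_3$ join points of different colors. The linking number is the sum of a contribution $\pm\frac12$ from each of them, and reflecting an excursion in $\C$ reverses its contribution. Averaging $e^{i\theta\lk}$ over the signs gives $\cos(\theta/2)^{N_\Gamma}$.
\end{proof}

We may therefore write
\[
 \mass_\eps(\Gamma,w)=\mu[h_\Gamma;\,T_w>\eps^2],\qquad
 \mass_\eps(\Gamma)=\mass_\eps(\Gamma,1).
\]
Let $h_0$ be the corresponding function for the $x_1$-axis, and define
\begin{equation}\label{adef}
 a=2(2\pi)^{-3/2}\int_{\R^2}\E[h_0(v+\xi)]\,dv ,
\end{equation}
where $v$ ranges over the plane normal to the axis. The integrand vanishes unless $|v|\le\diam\xi$, so $0<a<\infty$. By scaling, the $\mu_t$-integral of $h_0$ per unit length of the axis is $a/(2\sqrt t)$.

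\subsection{Curves with small corners}

\begin{definition}
Let $\curves(K,\delta)$ be the class of Jordan curves in $\C\cap B(0,K)$, of length at most $K$, with the following properties.
\begin{itemize}
\item The shorter arc between any two points is at most $K$ times as long as the chord.
\item As a function of arclength, the tangent angle is $K$-Lipschitz except for jumps of size at most $K\delta$. The jumps, called \emph{corners}, are at least $\delta/K$ apart.
\end{itemize}
In the class $\curves(K,0)$ there are no corners.
\end{definition}

Every $C^{1,1}$ Jordan curve belongs to some $\curves(K,0)$. There is $r_0(K)>0$ such that the two open disks of radius $r_0$ tangent to a curve of $\curves(K,0)$ at any point are disjoint from the curve. In particular, normal coordinates are available in a neighborhood of fixed width.

\section{Flipping a curve to a circle}\label{sec:flip}

In this section we prove Theorem~\ref{mainthm}. We assume Theorem~\ref{normthm} for Jordan curves, together with the three propositions below.

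\subsection{Properties of the normalization}

The first proposition says that small corners do no harm as long as the cutoff is a power of their size.

\begin{proposition}\label{approx}
Let $\Gamma$ be a $C^{1,1}$ Jordan curve. Suppose that $\Gamma_\delta\in\curves(K,\delta)$ converge uniformly to $\Gamma$, as parametrized curves, and that $|\Gamma_\delta|\to|\Gamma|$. With $\eps=\delta^{100}$,
\[
 \lim_{\delta\downarrow0}\Bigl[a\frac{|\Gamma_\delta|}\eps-\mass_\eps(\Gamma_\delta)\Bigr]=F(\Gamma).
\]
\end{proposition}

The second says that a variable cutoff changes the perimeter term and nothing else.

\begin{proposition}\label{cutoff}
Let $\Gamma\in\curves(K,0)$ and let $w\le K$ be a weight satisfying the following conditions.
\begin{enumerate}
\item[(a)] On $\Gamma$ we have $w\ge1/K$, and $\log w$ has total variation at most $K$.
\item[(b)] Within distance $\eps^{1/2}$ of $\Gamma$, $w$ is $\eps^{-1/10}$-Lipschitz.
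\item[(c)] For all $x\in\Gamma$ outside a set of length at most $\eps^{1/5}$, $w$ is $C^2$ on $B(x,\eps^{1/2})$ with $|D^2w|\le\eps^{-1/10}$, and $|\p_{\bf n}w(x)|\le K$. Here ${\bf n}$ is the unit normal to $\Gamma$ in $\C$.
\end{enumerate}
Then, uniformly in $\Gamma$ and $w$ as $\eps\downarrow0$,
\begin{equation}\label{cutoffeq}
 \mass_\eps(\Gamma,w)=\frac a\eps\int_\Gamma\frac{|dx|}w-F(\Gamma)+o(1).
\end{equation}
\end{proposition}

\begin{proposition}\label{positive}
$F(C_1)>0$.
\end{proposition}

\subsection{The flip inequality}

Let $M\subset\C$ be an open disk or half-plane. Its \emph{mirror} is the sphere or plane that meets $\C$ orthogonally in $\p M$, and $\iota$ denotes reflection in the mirror. A weight is \emph{symmetric} if $w\circ\iota=|\iota'|\,w$.

\begin{proposition}\label{flip}
Let $\Gamma,\Gamma'$ be contours with colorings $\chi,\chi'$, and let $B$ be a Borel set with $\iota(B)=B$. Suppose that, off $\Gamma\cup\Gamma'$,
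\[
 \chi=\chi'\text{ outside }B,\qquad
 \chi=1,\ \chi'=-1\text{ on }B,\qquad \chi=1\text{ on }M .
\]
Then $\mass_\eps(\Gamma,w)\le\mass_\eps(\Gamma',w)$ for every symmetric weight $w$.

Suppose in addition that $M$ is a half-plane, and that there are nonempty open sets $U_1\subset M\cap B$ and $U_2\subset M\setminus B$ with $\chi=1$ on $\iota(U_2)$. Then
\[
 \liminf_{\eps\downarrow0}\,[\mass_\eps(\Gamma')-\mass_\eps(\Gamma)]>0 .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{invariance} we may take $M=\{x_2>0\}\cap\C$. Then $T_w$ is a function of the \emph{folded loop} $(\omega_1,|\omega_2|,\omega_3)$. We condition on the folded loop and let $\sigma_j$ be the independent signs of the excursions of $\omega_2$. Introduce a further variable $\sigma_*$, equal to $1$ for the coloring $\chi$ and to $-1$ for $\chi'$.

The line $\p M$ is polar, so every time at which the loop visits $\C$ belongs to some excursion $j$. Let $x\in M$ be the folded position at that time. The color seen by the loop is
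\[
 \begin{cases}
 \sigma_*&\text{if }x\in B,\\
 1&\text{if }x\notin B\text{ and }\chi(\iota x)=1,\\
 \sigma_j&\text{if }x\notin B\text{ and }\chi(\iota x)=-1 .
 \end{cases}
\]
Take finitely many such times in cyclic order. Let $\chi_1,\dots,\chi_k$ be their colors and $N$ the number of color changes among them. Then
\[
 q^N=\prod_{i=1}^k\Bigl(\frac{1+q}2+\frac{1-q}2\,\chi_i\chi_{i+1}\Bigr),
 \qquad \chi_{k+1}=\chi_1 .
\]
This is a polynomial in $\sigma_*$ and the $\sigma_j$ with nonnegative coefficients. The average of each monomial over the $\sigma_j$ is $0$, $1$ or $\sigma_*$. Hence the average of $q^N$ is at least as large for $\sigma_*=1$ as for $\sigma_*=-1$.

Now let the finite set of times increase to a dense subset of the visits to $\C$. The color is locally constant on the compact set of visits, so $N$ eventually equals $N_\Gamma$ or $N_{\Gamma'}$. We conclude that
\begin{equation}\label{folded}
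 \mu[Xh_\Gamma]\le\mu[Xh_{\Gamma'}]
\end{equation}
for every nonnegative function $X$ of the folded loop. This gives the first assertion.

For the second, shrink $U_1,U_2$ so that they and their reflections avoid both contours. Consider the loops whose folded version avoids the mirror, visits both $U_1$ and $U_2$, and visits $\C$ nowhere else. They have positive mass, and on them $h_\Gamma=0$ and $h_{\Gamma'}\ge1-q^2$. Apply \eqref{folded} to the remaining loops of duration greater than $\eps^2$.
\end{proof}

\subsection{Unions of disks}\label{sec:disks}

Fix a $C^{1,1}$ Jordan curve $\Gamma$ with arclength parametrization $\gamma$, and let $\delta\downarrow0$ along values for which $|\Gamma|/\delta$ is an integer. We approximate the inside of $\Gamma$ by the circumdisks of a Delaunay triangulation. That such a triangulation recovers a finely sampled curve is well known~\cite{ABE}; we include the details we need.

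Choose $z_j$ uniformly and independently from the disk of radius $\delta^3$ about $\gamma(j\delta)$. Let $z,z',x,x'$ be four of these points. Modulo $\pi$, the angle between the circles $zz'x$ and $zz'x'$ is the difference of the values of $\arg((\cdot-z)/(\cdot-z'))$ at $x$ and $x'$. On the disk from which $x$ is chosen, the gradient of this function has modulus at least $c\delta$ and almost constant direction. So the angle is within $\delta^9$ of a multiple of $\pi$ with probability $O(\delta^5)$. There are $O(\delta^{-4})$ quadruples, and we may fix a choice of points for which this never happens and no three points are collinear.

Adding to $\gamma$ bumps of $C^2$ norm $O(\delta)$, we obtain a curve $\tilde\Gamma\in\curves(K,0)$ through the points $z_j$, with $K$ independent of $\delta$. Let $r_0=r_0(K)$.

The two disks of radius $r_0/2$ through $z_j$ and $z_{j+1}$ contain no other sample point. Indeed, near $z_j$ the boundary circle is more curved than $\tilde\Gamma$, so $\tilde\Gamma$ enters the disk only between $z_j$ and $z_{j+1}$. Away from $z_j$, the disk lies in one of the two tangent disks of radius $r_0$. It follows that the sides of the polygon $P=z_1z_2\cdots$ are Delaunay edges, and the Delaunay triangulation restricts to a triangulation of $P$. Its dual graph is a tree.

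For a triangle $\tau$ with side $e$, let $D_\tau$ be the circumdisk and $\beta(\tau,e)$ the angle opposite $e$. The \emph{cap} of $\tau$ on $e$ is the part of $\overline{D_\tau}$ cut off from $\tau$ by $e$. Its arc meets $e$ at the angle $\beta(\tau,e)$. If $e$ is a side of $P$, the preceding paragraph shows that this is a minor arc of radius at least $r_0/2$.

Let $\Gamma_\delta$ be the union of these minor arcs. Their tangents are within $O(\delta)$ of those of $\tilde\Gamma$, so both $\Gamma_\delta$ and $\p P$ are graphs over $\tilde\Gamma$ in normal coordinates. Thus $\Gamma_\delta$ bounds a Jordan domain $A_\delta$, which consists of $P$ and the caps on its sides. After increasing $K$, the curves $\Gamma_\delta$ satisfy the hypotheses of Proposition~\ref{approx}.

If $\tau,\tau'$ share a diagonal $e$, the Delaunay property says that
\[
 \alpha_e:=\pi-\beta(\tau,e)-\beta(\tau',e)>0 .
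\]
This is the angle between the two circumcircles. Summing the angles of the triangles at a vertex $z$, we find that the interior angle of $A_\delta$ at $z$ is $\pi+\sum_{e\ni z}\alpha_e$. Therefore
\begin{equation}\label{angles}
 \delta^9\le\alpha_e\le C\delta,\qquad \sum_e\alpha_e\le C .
\end{equation}

For a subtree $\tree$ of the dual tree, let $A_\tree$ be the union of its triangles and of their caps on the sides not shared within $\tree$.

\begin{lemma}\label{subtree}
$A_\tree$ is a closed Jordan domain contained in $\overline{A_\delta}$, and it contains $D_\tau$ for each $\tau\in\tree$.
\end{lemma}

\begin{proof}
Since $\alpha_e>0$, the cap of $\tau'$ on a shared side $e$ lies in the union of $\tau$ and the caps of $\tau$ on its other two sides. Iterating, we see that each cap lies in the part of $\overline{A_\delta}$ cut off by its side. For the unshared sides of $\tree$, these parts meet one another only at common vertices, and meet the triangles of $\tree$ only along those sides. This proves the first claim. The same iteration, stopped at the boundary of $\tree$, proves the second.
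\end{proof}

Root the tree at a triangle each of whose sides cuts off at most half of the sides of $P$. If $e$ joins a triangle $\tau$ to its parent, then
\begin{equation}\label{beta}
 \beta(\tau,e)\ge c .
\end{equation}
To see this, note that the circumradii are bounded by Lemma~\ref{subtree}, so $\sin\beta(\tau,e)\ge c|e|$. If $|e|$ is below a small constant, one of the two arcs of $\tilde\Gamma$ between its endpoints is short and almost straight. By the choice of root, that arc contains the third vertex of $\tau$, and then $\beta(\tau,e)>\pi/2$.

Remove leaves one at a time until only the root remains. The boundaries of the resulting domains are curves
\[
 \Gamma_\delta=\Gamma^0,\ \Gamma^1,\ \dots,\ \Gamma^k,\qquad k\le C/\delta ,
\]
and $\Gamma^k$ is a circle.

\begin{lemma}\label{oneflip}
For each $i<k$ there is a disk $M_i$, with reflection $\iota_i$, such that the following holds.
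\begin{enumerate}
\item[(i)] $\Gamma^{i+1}$ is obtained from $\Gamma^i$ by applying $\iota_i$ to one arc, whose endpoints are sample points $z,z'\in\p M_i$. The pair $\Gamma^i,\Gamma^{i+1}$ satisfies the first set of hypotheses of Proposition~\ref{flip}.
\item[(ii)] Every $x\in\Gamma^i$ satisfies $\dist(x,M_i)\ge c\,\delta^{10}\dist(x,\{z,z'\})$.
\item[(iii)] On the reflected arc, $\log|\iota_i'|$ vanishes at the endpoints and has total variation at most $C\alpha_e$, where $e=[z,z']$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be the leaf being removed, $\tau'$ its parent, and $e=[z,z']$ their common side. Write $\alpha=\alpha_e$ and $\beta=\beta(\tau,e)$. In the coordinate $\zeta=(x-z)/(x-z')$, or its conjugate, the disks $D_\tau$ and $D_{\tau'}$ are half-planes through $0$ that differ by a rotation through $\alpha$. Let $M_i$ be the half-plane midway between them. Then $M_i\subset D_\tau\cup D_{\tau'}$.

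Removing $\tau$ deletes the lune $B$ between the rays $\arg\zeta=\beta$ and $\arg\zeta=\beta+\alpha$. The reflection $\iota_i$ preserves $B$ and interchanges these rays. Together with Lemma~\ref{subtree}, this gives (i).

The real quadratic polynomial $|x-z||x-z'|\sin(\arg\zeta-\beta-\alpha/2)$ vanishes on $\p M_i$ and has bounded gradient on bounded sets. The curve $\Gamma^i$ avoids the open disks $D_\tau$ and $D_{\tau'}$, so on $\Gamma^i$ the sine has modulus at least $\sin(\alpha/2)$. Now (ii) follows from \eqref{angles} and $|z-z'|\ge c\delta$.

Finally, $|dx/d\zeta|=|z-z'|/|1-\zeta|^2$, so on the reflected arc
\[
 |\iota_i'|=\frac{|\zeta|+|\zeta|^{-1}-2\cos\beta}{|\zeta|+|\zeta|^{-1}-2\cos(\beta+\alpha)} .
\]
This decreases from $1$ at either endpoint to the value
\[
 \frac{\sin^2(\beta/2)}{\sin^2((\beta+\alpha)/2)}\ge e^{-2\alpha/\beta}
\]
at $|\zeta|=1$. By \eqref{beta} we obtain (iii).
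\end{proof}

\subsection{Comparison with the circle}

\begin{proposition}\label{weak}
Every $C^{1,1}$ Jordan curve satisfies $F(\Gamma)\ge F(C_1)$.
\end{proposition}

\begin{proof}
We keep the notation of Sect.~\ref{sec:disks} and put $\eps=\delta^{100}$ and $r=\eps\log(1/\eps)$. Let $\hat M_i$ be the ball bounded by the mirror of $M_i$. Define weights by $w_0=1$ and
\[
 w_{i+1}=\begin{cases}w_i&\text{outside }\hat M_i,\\
 (w_i\circ\iota_i)/|\iota_i'|&\text{in }\hat M_i .\end{cases}
\]
Then $w_{i+1}$ is symmetric under $\iota_i$, and $0\le w_i\le1$. If $\hat M_i=B(y,\rho)$, then $1/|\iota_i'(x)|=|x-y|^2/\rho^2$, so the Lipschitz constant increases by at most $2/\rho\le C/\delta$ at each step. Hence every $w_i$ is $C\delta^{-2}$-Lipschitz.

Each flip preserves length in the corresponding metrics, so
\begin{equation}\label{length}
 \int_{\Gamma^i}\frac{|dx|}{w_i}=|\Gamma_\delta| .
\end{equation}
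By Lemma~\ref{oneflip}(iii) and \eqref{angles}, $\log w_i$ has bounded total variation on $\Gamma^i$. It vanishes at the vertices of the root triangle, so $w_i\ge c$ on $\Gamma^i$. In particular, the radius of $\Gamma^k$ is bounded above and below.

\emph{One step.} Proposition~\ref{flip} gives
\[
 \mass_\eps(\Gamma^i,w_{i+1})\le\mass_\eps(\Gamma^{i+1},w_{i+1}).
\]
We compare the left side with $\mass_\eps(\Gamma^i,w_i)$. A loop counted in only one of the two has $T\le\eps^2$, and outside a negligible family it has diameter at most $r$. It then lies within distance $r$ of a point of $\Gamma^i$, and it must enter $\hat M_i$. By Lemma~\ref{oneflip}(ii), its barycenter $b$ is within $C\delta^{-10}r$ of $z$ or $z'$.

The two weights agree on the mirror. Hence both $T_{w_i}$ and $T_{w_{i+1}}$ equal
\[
 T\,w_i(b)^{-2}\,[1+O(\delta^{-2}r)] .
\]
So $T$ is comparable to $\eps^2$, and for given $b$, $\log T$ is confined to an interval of length $O(\delta^{-2}r)$. The mass of these loops is at most
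\[
 C(\delta^{-10}r)^3\,\eps^{-3}\,\delta^{-2}r=O(\delta^{60}).
\]
Summing over the $O(1/\delta)$ steps gives
\begin{equation}\label{chain}
 \mass_\eps(\Gamma_\delta)\le\mass_\eps(\Gamma^k,w_k)+o(1).
\end{equation}

\emph{The last weight.} We check that $\Gamma^k$ and $w_k$ satisfy the hypotheses of Proposition~\ref{cutoff}. Only (c) remains. Following the flips backward, a point $x=x_k\in\Gamma^k$ comes from points $x_i\in\Gamma^i$. Call $x$ \emph{exceptional} if $x_0$ is a sample point, or if some $x_i$ is within $\delta^{23}$ of an endpoint of the $i$th reflected arc. Each $\Gamma^i$ consists of $O(1/\delta)$ circular arcs, and the flips decrease Euclidean length. So the exceptional points have length $O(\delta^{21})$, which is less than $\eps^{1/5}$.

If $x$ is not exceptional, then $\dist(x_i,\hat M_i)\ge c\delta^{33}$ for all $i<k$. Let $f$ be the composition of the reflections that carry $x_0$ to $x$. Each $\iota_i$ is $1$-Lipschitz outside $\hat M_i$. By induction, the successive images of $B(x_0,c\delta^{33})$ therefore stay outside the successive balls $\hat M_i$, and
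\[
 w_k\circ f=|f'|\quad\text{on }B(x_0,c\delta^{33}).
\]
The Lipschitz bound on $w_k$ shows that $|f'|$ is bounded below on this ball. Its image therefore contains $B(x,\eps^{1/2})$.

On $B(x,\eps^{1/2})$ we have $w_k=1/|(f^{-1})'|$, which is either constant or of the form $\kappa|\cdot-y|^2$. In the second case $\kappa=|\nabla w_k|^2/(4w_k)\le C\delta^{-4}$, which bounds $D^2w_k$ as required.

In the metric $|dx|/w_k$, the curvature of $\Gamma^k$ at $x$ is $w_k$ times its Euclidean curvature, plus or minus $\p_{\bf n}w_k$. Since $f$ is a local isometry onto this metric, that curvature agrees up to sign with the curvature of $\Gamma_\delta$ at $x_0$. Hence $|\p_{\bf n}w_k(x)|\le C$, and (c) holds.

Proposition~\ref{cutoff}, together with \eqref{length} and \eqref{chain}, now gives
\[
 a\frac{|\Gamma_\delta|}\eps-\mass_\eps(\Gamma_\delta)\ge F(\Gamma^k)-o(1)=F(C_1)-o(1).
\]
The left side tends to $F(\Gamma)$ by Proposition~\ref{approx}.
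\end{proof}

\subsection{The case of equality}

\begin{lemma}\label{bitangent}
If a $C^1$ Jordan curve $\Gamma$ is not a circle, its inside contains an open disk $M$ for which $\Gamma\cap\p M$ is disconnected.
\end{lemma}

\begin{proof}
Let $V$ be the closure of the outside of $\Gamma$ in the Riemann sphere, and let $V_y$ be its image under $z\mapsto1/(z-y)$. Suppose that $V_y$ is not convex for some $y$ inside $\Gamma$. Then some supporting line meets $V_y$ in a disconnected set, and the preimage of the open half-plane beyond that line is the required disk.

Otherwise, let $y$ tend to a point $y_0\in\Gamma$. The finite part of $V_{y_0}$ is then convex. Since $\Gamma$ is $C^1$, the boundary of this set is a single curve that goes to infinity in two opposite directions. Such a convex set is a half-plane, so $\Gamma$ is a circle.
\end{proof}

\begin{proposition}\label{strict}
If a $C^{1,1}$ Jordan curve $\Gamma$ is not a circle, then $F(\Gamma)>F(C_1)$.
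\end{proposition}

\begin{proof}
Take $M$ as in Lemma~\ref{bitangent}. There are at least two arcs $\gamma_1,\gamma_2$ among the components of $\Gamma\setminus\p M$. Each $\gamma_j$, together with an arc of $\p M$, bounds a domain $B_j$ that lies inside $\Gamma$ and outside $M$.

Let $\Gamma'$ be obtained by replacing $\gamma_1$ with $\iota(\gamma_1)$. It is a Jordan curve, and it is $C^{1,1}$ because $\Gamma$ is tangent to $\p M$ at the ends of $\gamma_1$. Give the color $1$ to the insides of $\Gamma$ and $\Gamma'$. The colorings differ exactly on the symmetric domain $B$ between $\gamma_1$ and $\iota(\gamma_1)$.

Apply a M\"obius transformation $f$ with its pole in $\p M\setminus\Gamma$. Then $M$ becomes a half-plane, and $f(\Gamma)$ and $f(\Gamma')$ are bounded curves of the same length. The second part of Proposition~\ref{flip} applies, with $U_j=f(\iota(B_j))$. By M\"obius invariance and Proposition~\ref{weak},
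\[
 F(\Gamma)>F(\Gamma')\ge F(C_1).\qedhere
\]
\end{proof}

\subsection{Several boundary components}

Let $\Gamma$ be the union of disjoint $C^{1,1}$ Jordan curves $\Gamma_1,\dots,\Gamma_m$. Its coloring is the product of theirs, so $N_\Gamma\le\sum_jN_{\Gamma_j}$ and
\[
 X:=\sum_jh_{\Gamma_j}-h_\Gamma\ge0 .
\]
If at most one $N_{\Gamma_j}$ is nonzero, then $X=0$. If at least two are nonzero, then $X\ge(1-q^2)^2$, and the convex hull of the loop meets two components of $\Gamma$. By Lemma~\ref{size}, $\mu[X]$ is finite, and it is positive when $m\ge2$. Hence the limit in Theorem~\ref{normthm} exists and equals
\[
 F(\Gamma)=\sum_jF(\Gamma_j)+\mu[X].
\]
Every term on the right is M\"obius invariant. This extends Theorem~\ref{normthm} from Jordan curves to contours. With Propositions \ref{positive}, \ref{weak} and \ref{strict}, it also completes the proof of Theorem~\ref{mainthm}.

\section{Normalizing the mass of linking loops}\label{sec:norm}

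It remains to prove Theorem~\ref{normthm} for Jordan curves and Propositions \ref{approx}, \ref{cutoff} and \ref{positive}. A loop of size $\sqrt t$ sees $\Gamma$ as a straight line, up to a relative error of order $\sqrt t$. An error of this order would make the finite part diverge logarithmically, so we need it to cancel. The first subsection shows that it does. We then prove M\"obius invariance by comparing the cutoff with its M\"obius image. This is the method that Field and Lawler~\cite{FL} used for the planar loop measure, where the divergence comes from long loops.

\subsection{Short loops}

Let $\Gamma\in\curves(K,\delta)$, where $\delta\ge0$ and $t>0$ are small, and put $R=\sqrt t\,\log(1/t)$. Let $\gamma$ be the arclength parametrization and $\varphi$ the tangent angle. If $\delta=0$, set $\tilde\varphi=\varphi$. Otherwise let $\tilde\varphi$ be the convolution of $\varphi$ with a fixed smooth probability density, scaled to have support in $[-R,R]$. For $|y|,|z|<R$ define
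\[
 \Phi(s,y,z)=\bigl(\gamma(s)+iy\,e^{i\tilde\varphi(s)},\,z\bigr)\in\C\times\R .
\]
For a parameter interval $J$, let $\eta_J=R+\delta$ if there is a corner within $3R$ of $J$, and $\eta_J=R$ otherwise. Within distance $R$ of $J$, the function $\psi=\varphi-\tilde\varphi$ satisfies $|\psi|+R|\tilde\varphi'|\le C\eta_J$.

In the frame obtained by rotating the axes through $\tilde\varphi$, the differential of $\Phi$ is the value at $\lambda=1$ of the matrix
\[
 L_\lambda=\begin{pmatrix}
 \cos\lambda\psi-\lambda y\tilde\varphi'&0&0\\
 \sin\lambda\psi&1&0\\0&0&1\end{pmatrix}.
\]
On boxes of size $O(R)$, therefore, $D\Phi$ is within $O(R+\delta)$ of a fixed rotation. With the chord-arc condition, this shows that $\Phi$ is a bi-Lipschitz map onto a set containing the $R/2$-neighborhood of $\Gamma$.

Call a loop \emph{small} if $h_\Gamma\ne0$ and its diameter is at most $R/10$. The coordinate $s$ of a small loop ranges over an interval of length less than $R$. Let $s_-$ be the left endpoint of that interval, and define
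\[
 m^-_t(J)=\mu_t[h_\Gamma;\ \omega\text{ small},\ s_-\in J].
\]
By Lemma~\ref{size}, the loops with $h_\Gamma\ne0$ that are not small have $\mu_t$-mass $O(t^{10})$.

\begin{lemma}\label{local}
If $R\le|J|\le2R$, then
\[
 m^-_t(J)=\frac{a|J|}{2\sqrt t}+O\bigl(\eta_J^2\log^3(1/t)\bigr).
\]
\end{lemma}

\begin{proof}
For an interval $I$, let $Q=I\times(-R,R)^2$ and $W(I)=\mu_t[h_\Gamma;\,\omega\subset\Phi(Q)]$. If $J=[x,x')$, then
\[
 m_t^-(J)=W\bigl((x,x'+R)\bigr)-W\bigl((x',x'+R)\bigr)+O(t^{10}).
\]
The same identity holds for a straight line, and there the left side is $a|J|/(2\sqrt t)+O(t^{10})$. So it suffices to show that, for these two intervals, $W(I)$ is within $O(\eta_J^2\log^3(1/t))$ of its value for a straight line.

By Lemma~\ref{colors} and the Feynman--Kac formula~\cite{BHL}, $W(I)$ is the difference of two Dirichlet heat traces on $\Phi(Q)\setminus\Gamma$ at time $t$. One is for functions, and the other is for sections of the flat line bundle with holonomy $e^{i\theta}$ around $\Gamma$. We treat the two alike.

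Pull back to $Q$ and rescale so that the time is $1$. The volume of $Q$ becomes $O(\log^3(1/t))$. Let $\mathcal H$ be the space of $L^2$ sections on $Q$, and let $\mathcal V$ be the $H^1$ closure of the smooth sections with compact support off the axis. For complex $\lambda$ put $j_\lambda=\det L_\lambda$ and $g_\lambda=j_\lambda L_\lambda^{-1}(L_\lambda^{-1})^{\mathsf T}$, and define
\[
 \mathsf a_\lambda(u,v)=\frac12\int_Qg_\lambda\nabla u\cdot\overline{\nabla v},
 \qquad \mathsf b_\lambda(u,v)=\int_Qj_\lambda\,u\bar v .
\]
The energy form and inner product of the curved problem are those at $\lambda=1$, and those of the straight problem are at $\lambda=0$.

On a disk $|\lambda|<c/\eta_J$, the coefficients $g_\lambda,j_\lambda$ are holomorphic and within $1/100$ of the identity. Let $\zeta$ lie on one of the two rays $-1+e^{\pm i\pi/4}[0,\infty)$. Then $|\arg\zeta|\ge\pi/4$ and $|\zeta|\ge2^{-1/2}$, so
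\[
 |\mathsf a_\lambda(u,u)-\zeta\,\mathsf b_\lambda(u,u)|\ge c\|u\|_{\mathcal V}^2 .
\]
By the Lax--Milgram lemma, the equation
\[
 (\mathsf a_\lambda-\zeta\mathsf b_\lambda)(G_\lambda(\zeta)u,\cdot)=\mathsf b_\lambda(u,\cdot)
\]
defines operators $G_\lambda(\zeta):\mathcal H\to\mathcal V$ that are uniformly bounded and holomorphic in $\lambda$. The same is true of
\[
 P_\lambda=\frac1{2\pi i}\int e^{-\zeta/4}G_\lambda(\zeta)\,d\zeta ,
\]
where the integral runs along the two rays. With the appropriate orientation, $P_\lambda$ is the heat operator at time $1/4$ whenever $\lambda$ is real.

Let $H_0$ be the operator at $\lambda=0$. Its heat kernel is dominated by the free one, so
\[
 \tr(1+H_0)^{-2}=\int_0^\infty se^{-s}\tr e^{-sH_0}\,ds\le C|Q| .
\]
Thus the inclusion $\mathcal V\to\mathcal H$ has Schatten $4$-norm at most $C|Q|^{1/4}$. It follows that $\tr P_\lambda^4$ is holomorphic on the disk and bounded by $C|Q|$.

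The rotation $(s,y,z)\mapsto(s,-y,-z)$ preserves $Q$ and the holonomy, and it carries the forms at $\lambda$ to those at $-\lambda$. Hence $\tr P_\lambda^4$ is even in $\lambda$. The Schwarz lemma gives
\[
 |\tr P_1^4-\tr P_0^4|\le C|Q|\,\eta_J^2 .\qedhere
\]
\end{proof}

\subsection{Existence of the limit}

Divide the parameter circle into intervals $J$ as in Lemma~\ref{local}. There are $O(1/R)$ of them, and if $\delta>0$, only $O(1/\delta)$ of them are near a corner. So $\sum_J\eta_J^2\le C(R+\delta)$, and for small $t$,
\begin{equation}\label{heat}
 \Bigl|\mu_t[h_\Gamma]-\frac{a|\Gamma|}{2\sqrt t}\Bigr|
 \le C(\sqrt t+\delta)\log^4(1/t).
\end{equation}
On the other hand,
\begin{equation}\label{integral}
 a\frac{|\Gamma|}\eps-\mass_\eps(\Gamma)
 =\int_{\eps^2}^\infty\Bigl(\frac{a|\Gamma|}{2\sqrt t}-\mu_t[h_\Gamma]\Bigr)\frac{dt}t .
\end{equation}
The integral converges at infinity by Lemma~\ref{size}. If $\delta=0$, it also converges as $\eps\downarrow0$ by \eqref{heat}. This proves that $F(\Gamma)$ exists, and the convergence is uniform on $\curves(K,0)$.

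\begin{proof}[Proof of Proposition~\ref{approx}]
Apply \eqref{integral} to $\Gamma_\delta$ and fix a small $t_1$. By \eqref{heat}, the range $\eps^2<t<t_1$ contributes
\[
 O\bigl(\sqrt{t_1}\log^4(1/t_1)+\delta\log^5(1/\eps)\bigr).
\]
For every loop that avoids $\Gamma$, we have $h_{\Gamma_\delta}=h_\Gamma$ once $\delta$ is small. By Lemma~\ref{size} and dominated convergence, the integral over $t>t_1$ tends to the corresponding integral for $\Gamma$. Let $\delta\downarrow0$ and then $t_1\downarrow0$.
\end{proof}

\subsection{Changing the cutoff}

In this subsection $\Gamma\in\curves(K,0)$, so $\Phi$ gives normal coordinates. Define $m_t(J)$ like $m^-_t(J)$, but with the coordinate $s(b)$ of the barycenter in place of $s_-$.

\begin{lemma}\label{barycenter}
As $t\downarrow0$, uniformly in $\Gamma$ and in the interval $J$,
\[
 m_t(J)=\frac{a|J|}{2\sqrt t}+o(1).
\]
\end{lemma}

\begin{proof}
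Any interval is a signed sum of $O(1/R)$ intervals of the kind in Lemma~\ref{local}. The estimate therefore holds for $m^-_t$, with error $O(R\log^3(1/t))$.

The level sets of $s$ are planes, so $s_-\le s(b)$. For $J=[x,x')$ we obtain $m_t(J)-m^-_t(J)=k_t(x)-k_t(x')$, where
\[
 k_t(x)=\mu_t[h_\Gamma;\ \omega\text{ small},\ s_-<x\le s(b)].
\]
Dilate by $t^{-1/2}$ about $\gamma(x)$. The curve converges to a line, uniformly in $x$ and $\Gamma$, and a contributing loop has its barycenter within $C\diam\xi$ of the center of dilation. By dominated convergence, $k_t(x)$ converges uniformly to the corresponding quantity for a line. That quantity does not depend on $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cutoff}]
Since $w\le K$,
\begin{equation}\label{difference}
 \mass_\eps(\Gamma,w)-\mass_{2K\eps}(\Gamma)
 =\mu[h_\Gamma;\ T\le(2K\eps)^2,\ T_w>\eps^2].
\end{equation}
Up to a negligible family, the loops on the right have diameter at most $r=\eps\log(1/\eps)$. Put $u=\sqrt T$ and $s=s(b)$. In the frame formed by the tangent, ${\bf n}$ and the vertical, write the loop as $\gamma(s)+u(v+\xi)$, where $v=(v_1,v_2)$ lies in the normal plane. In these coordinates $\mu$ is
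\begin{equation}\label{coords}
 2(2\pi)^{-3/2}\,[1+O(r)]\;ds\;dv\;\frac{du}{u^2}\;\Prob(d\xi),
\end{equation}
and $h_\Gamma=0$ unless $|v|\le\diam\xi$. Hence a range of $u$ near a fixed multiple of $\eps$, of relative width $\vartheta$, carries mass $O(\vartheta/\eps)$ per unit length of $\Gamma$.

Let $w_s=w(\gamma(s))$. We first show that replacing the condition $T_w>\eps^2$ by $u>\eps w_s$ changes \eqref{difference} by $o(1)$. By (b),
\[
 \sqrt{T_w}=\frac u{w_s}\,[1+O(\eps^{-1/10}r)] .
\]
The exceptional set in (c) therefore contributes $O(\eps^{1/5}\eps^{-1/10}r/\eps)=o(1)$ to the change.

At the other points, expand $w^{-2}$ to second order about $b$. The linear term averages to zero along the loop, because $b$ is the barycenter. Next expand $w(b)$ about $\gamma(s)$, where $\p_3w=0$ because $w$ is even. With $\nu_s=\p_{\bf n}\log w(\gamma(s))$, which is bounded, we get
\[
 \sqrt{T_w}=\frac u{w_s}\bigl[1-\nu_suv_1+O(\eps^{-1/5}r^2)\bigr].
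\]
So the condition $T_w>\eps^2$ agrees with
\[
 u>\eps w_s(1+\nu_s\eps w_sv_1)
\]
except on a range of relative width $O(\eps^{-1/5}r^2)$, whose mass is $o(1)$.

It remains to consider the signed mass between this threshold and $\eps w_s$. The integral of $du/u^2$ between the two is $\nu_sv_1[1+o(1)]$. For almost every $(v,\xi)$, we have $h_\Gamma=h_0(v+\xi)$ for all small $\eps$, uniformly in $s$, $u\le2K\eps$ and $\Gamma$. By \eqref{coords} and dominated convergence, the signed mass per unit length is
\[
 2(2\pi)^{-3/2}\,\nu_s\int_{\R^2}v_1\,\E[h_0(v+\xi)]\,dv+o(1).
\]
The integral vanishes by the symmetry $v_1\mapsto-v_1$.

We have shown that, up to $o(1)$, \eqref{difference} equals
\[
 \int_{\eps/K}^{2K\eps}m_{u^2}\bigl(\{s:w_s<u/\eps\}\bigr)\,\frac{2\,du}u .
\]
Let $n(u)$ be the number of components of the set in this integrand. By (a) and Banach's indicatrix formula, $\int n(u)\,du/u\le C$. Lemma~\ref{barycenter} therefore evaluates the integral as
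\[
 \int_\Gamma\int_{\eps w_s}^{2K\eps}\frac{a\,du}{u^2}\,ds+o(1)
 =\frac a\eps\int_\Gamma\frac{|dx|}w-\frac{a|\Gamma|}{2K\eps}+o(1).
\]
Adding $\mass_{2K\eps}(\Gamma)=a|\Gamma|/(2K\eps)-F(\Gamma)+o(1)$ gives \eqref{cutoffeq}.
\end{proof}

\begin{corollary}\label{fixedweight}
If $\Gamma$ is a $C^{1,1}$ Jordan curve and $w$ is a fixed weight that is smooth and positive near $\Gamma$, then \eqref{cutoffeq} holds.
\end{corollary}

\begin{proof}
Choose $K$ large, so that $w<K$ on a neighborhood of the closed inside of $\Gamma$ and Proposition~\ref{cutoff} applies to $w\wedge K$. A loop counted differently for $w$ and $w\wedge K$ hits the inside of $\Gamma$, leaves that neighborhood, and has $T_w\le\eps^2$. The first two conditions define a set of finite mass by Lemma~\ref{size}. Since $T_w>0$, the mass of the loops satisfying all three tends to zero.
\end{proof}

If $f$ is a M\"obius transformation and $f(\Gamma)$ is bounded, Lemma~\ref{invariance} gives $\mass_\eps(f(\Gamma))=\mass_\eps(\Gamma,1/|f'|)$. Since $\int_\Gamma|f'|\,|dx|=|f(\Gamma)|$, Corollary~\ref{fixedweight} yields $F(f(\Gamma))=F(\Gamma)$. This completes the proof of Theorem~\ref{normthm}.

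\subsection{The sign for a circle}

We finish with the proof of Proposition~\ref{positive}. The constant term comes from the $-2\pi$ in the area $2\pi(\cosh u-1)$ of a hyperbolic disk.

\begin{proof}
Let $w=(1+|x|^2)/2$, so that $|dx|/w$ is the metric of the round sphere. By Corollary~\ref{fixedweight},
\begin{equation}\label{sphere}
 \mass_\eps(C_1,w)=2\pi a/\eps-F(C_1)+o(1).
\end{equation}
Put
\[
 X=\frac{(x_1,x_2)}{w},\qquad Y=\frac{(x_3,(|x|^2-1)/2)}{w}.
\]
Then $|X|^2+|Y|^2=1$ and $C_1=\{Y=0\}$. The point $p(x)=(1,X)/|Y|$ lies on the hyperboloid model of $\Hyp$, with Lorentz product $\langle\cdot,\cdot\rangle$ and origin $o_0=(1,0,0)$.

The isometries of $\Hyp$ act on the null vectors $(1,X,Y)$ through the first three coordinates, and hence act by M\"obius transformations. This action commutes with $p$. It preserves the metric $|dx|/(w|Y|)$ and, by Lemma~\ref{invariance}, the measure $\nu=h_{C_1}\mu$. Let $d\sigma$ be the time element of a loop in that metric. For $o$ in the closed future light cone, $o\ne0$, define
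\[
 \phi_\omega(o)=\Bigl(\int\langle o,p(\omega)\rangle^{-2}\,d\sigma\Bigr)^{-1/2}.
\]
Since $\langle o_0,p\rangle=1/|Y|$, we have $T_w=\phi_\omega(o_0)^{-2}$.

We use the mass transport principle for $\Hyp$~\cite{BS}: if a measure $m$ on $\Hyp\times\Hyp$ is invariant under the diagonal action of the isometries, and $m(\Hyp\times U)<\infty$ for an open set $U$, then $m(U\times\Hyp)=m(\Hyp\times U)$. Let $\pi_\omega$ be the normalized occupation measure of $p(\omega)$ with respect to $d\sigma$, and take
\[
 m(dx,do)=\int\nu(d\omega)\,\pi_\omega(dx)\,1\{\phi_\omega(o)<1/\eps\}\,\area(do).
\]
Let $U$ be a disk of unit area, and put $\nu_0(d\omega)=\pi_\omega(U)\,\nu(d\omega)$. This measure is nonzero, by the invariance of $\nu$. Mass transport gives
\[
 \mass_\eps(C_1,w)=\int\area\{o:\phi_\omega(o)<1/\eps\}\,\nu_0(d\omega).
\]

Use polar coordinates $o=o_0\cosh u+e\sinh u$, where $e$ is a unit spatial vector, and put $\ell_\omega(e)=1/\phi_\omega(o_0+e)$. The vector $o$ exceeds $(o_0+e)\sinh u$ by a positive multiple of $o_0$. Hence $\phi_\omega(o)\ge\sinh u/\ell_\omega(e)$, and the ratio of the two sides tends to $1$ uniformly in $e$ as $u\to\infty$. Therefore
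\[
 \area\{\phi_\omega<1/\eps\}\le\int\Bigl(\sqrt{1+\ell_\omega^2/\eps^2}-1\Bigr)de,
 \qquad
 \eps\,\area\{\phi_\omega<1/\eps\}\to\int\ell_\omega\,de .
\]
Fatou's lemma and \eqref{sphere} show that $\iint\ell_\omega\,de\,d\nu_0\le2\pi a$. Consequently
\[
 \frac{2\pi a}\eps-\mass_\eps(C_1,w)\ge
 \iint\Bigl(1+\frac{\ell_\omega}\eps-\sqrt{1+\frac{\ell_\omega^2}{\eps^2}}\Bigr)\,de\,d\nu_0 .
\]
The integrand is nonnegative and increases to $1$ as $\eps\downarrow0$. It follows that $F(C_1)$ is at least $2\pi$ times the total mass of $\nu_0$, which is positive.
\end{proof}

\end{document}
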